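\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\OB}{OB}

\begin{document}

\title{Tight non-fillable contact structures from binding sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
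We give a short proof of the theorem of Bowden, Gironella, Moreno and Zhou that, in dimension at least five, an almost contact class which contains a tight contact structure also contains a tight one with no strong symplectic filling. The argument is the same in all dimensions and needs no hypothesis on the first Chern class. A hypothetical filling is turned, by handle attachments and one symplectic cut, into a weak filling of an overtwisted manifold.
\end{abstract}

\maketitle

\section{Introduction}

A contact structure is either \emph{overtwisted} or \emph{tight}. Overtwisted structures are classified by their underlying almost contact structures \cite{Eli89,BEM}, whereas tight ones have to be found by geometric means. Their main source is symplectic geometry, because the boundary of a symplectic filling is tight. The first tight structures that do not arise in this way are due to Etnyre and Honda \cite{EH} in dimension three, and to Massot, Niederkr\"uger and Wendl \cite{MNW} in higher dimensions. Bowden, Gironella, Moreno and Zhou \cite{BGMZ} then showed that in higher dimensions no special topology is needed. This paper gives a short proof of their main theorem, in the following form.

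\begin{thmintro}\label{thm:main}
Let $(M^{2n+1},\xi)$ be a closed tight contact manifold with $n\ge 2$. Then the almost contact class of $\xi$ contains a tight contact structure that has no strong symplectic filling.
\end{thmintro}

In \cite{BGMZ} the case $n=2$ carries the hypothesis $c_1(\xi)=0$, which was later removed by Zhou \cite{Zho}. The statement fails for $n=1$, since the only tight structure on $\SSS^3$ is the standard one \cite{Eli92}. As in \cite{BGMZ}, the theorem is obtained by connected sum with a suitable sphere. A contact structure on $\SSS^{2n+1}$ is called \emph{homotopically standard} if it lies in the almost contact class of the standard one.

\begin{thmintro}\label{thm:sphere}
For each $n\ge2$ there is a homotopically standard contact structure $\xi_{ex}$ on $\SSS^{2n+1}$ with the following two properties. Its contact homology is non-zero, so that it is tight. For every closed contact manifold $(M^{2n+1},\xi)$, the connected sum $(M,\xi)\#(\SSS^{2n+1},\xi_{ex})$ is not strongly fillable.
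\end{thmintro}

\subsection*{Earlier proofs}
The sphere of \cite{BGMZ} comes from three surgeries on a Bourgeois contact structure on $\SSS^{2n-1}\times\mathbb{T}^2$. Its fillings are excluded by a theorem on the homology of strong fillings of $M\#\partial W_0$, where $W_0$ is a flexible Weinstein domain. That theorem is the technical core of the paper. Its proof uses filtered symplectic cohomology of non-exact fillings, neck-stretching and the Reeb dynamics of handles, with separate arguments for $n=2$ and $n\geq3$. Zhou \cite[Theorems D--F]{Zho} treats the same spheres through the functoriality of rational symplectic field theory under strong cobordisms. He shows that they have finite algebraic planar torsion, and obtains Theorem~\ref{thm:main} with weak fillings in place of strong ones. We do not reprove this refinement, nor the results of \cite{BGMZ} on Weinstein fillings and infinite families.

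The proof below uses a different sphere, for which no new filling obstruction is needed and no moduli space has to be analysed. Holomorphic curves enter only through the general properties of contact homology, which \cite{BGMZ} also uses, and through the fact that weakly fillable contact manifolds are tight. In full generality both of these quoted results rest on virtual techniques.

\subsection*{Overview of proofs}
Let $V^{2n}$ be the Milnor fiber of a Brieskorn singularity whose exponents are large distinct primes. Let $\phi$ be the product of the left-handed Dehn twists along a distinguished basis of vanishing cycles. We take two copies of the open book $\OB(V,\phi)$ and sum them along their bindings. The result $Y$ has the fundamental group and the homology of $\SSS^1\times\SSS^{2n}$. Contact surgery on a single circle therefore turns it into a homotopy sphere $Z$.

\smallskip
\textit{Tightness.} The contractible Reeb orbits of $Y$ are copies of Reeb orbits of the binding, and their indices are too negative for them to bound rigid holomorphic planes. So $Y$ has non-zero contact homology, and this property passes to $Z$ and to its connected sums with fillable manifolds.

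\smallskip
\textit{Non-fillability.} Given a filling of $Z\#M$, we attach Weinstein handles that cancel all the Dehn twists but one. One of the two open books now has trivial monodromy, and a symplectic cut caps it off. The other is a negative stabilization, hence overtwisted. The surgery circle and the connected sum can be kept out of the way at every stage, which is why nothing needs to be known about $M$.

\smallskip
The main point is to put left-handed twists also on the side that will be capped. With trivial monodromy there, $Y$ would have homology in degree $n$, and the surgeries needed to remove it would run through the region to be capped. The twists remove this homology in advance, and they cost nothing, because Weinstein handles undo them.

\smallskip
The tools are borrowed. The reduction to spheres, the use of indices and contact homology to carry tightness through surgery, and the correction of a homotopy sphere by connected sums all appear in \cite{BGMZ}. Obstructing fillings by a non-exact cobordism to an overtwisted manifold is the method of Gay \cite{Gay} and Wendl \cite{Wen2} in dimension three, and the cap we use is that of \cite{MNW}. Binding sums were studied in \cite{Wen1}. They are special spinal open books, and Zhou \cite{Zho} uses spinal open books and contact $(+1)$-surgeries as sources of non-fillable manifolds in higher dimensions. What is added here is the choice of example that makes these tools sufficient.

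\subsection*{Outline of paper}
Section~\ref{sec:sums} constructs $Y$ and determines its topology and its contractible Reeb orbits. Section~\ref{sec:tight} gives the tightness criterion and Section~\ref{sec:cap} the capping construction. The two theorems are proved in Section~\ref{sec:proofs}.

Throughout, $n\geq 2$, contact structures are cooriented, and singular homology has integer coefficients. \emph{Contact surgery} along an isotropic sphere means the surgery produced by attaching a Weinstein handle. It preserves strong fillability, and it includes the contact connected sum.

\section{Binding sums of open books}\label{sec:sums}

\subsection{The construction}
Let $(V^{2n},\lambda)$ be a simply connected Weinstein domain with (connected) boundary $\Gamma$, and let $\beta$ be any contact form for the contact structure $\xi_\Gamma$ on $\Gamma$. After enlarging $V$ inside its completion and rescaling $\lambda$, we may assume that $\lambda|_\Gamma=\beta/2$.

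Let $\psi$ be a symplectomorphism supported in the interior of $V$, and let $\theta\colon V_\psi\to\SSS^1=\RR/2\pi\Z$ be its mapping torus. For large $C$, the Thurston--Winkelnkemper construction \cite[Section 7.3]{Gei} gives a contact form on $V_\psi$ which equals $\lambda+C\,\rd\theta$ near the boundary and whose Reeb field $R$ satisfies $\rd\theta(R)>0$. If $\psi=\Id$, we take $\lambda+C\,\rd\theta$ everywhere. To $\partial V_\psi$ we attach, along $\{s=2\}$, the collar
\[
\big(\Gamma\times[0,2]_s\times\SSS^1_\theta,\ h_1(s)\,\beta+h_2(s)\,\rd\theta\big),
\]
where
\begin{itemize}
\item $h_1=1$ and $h_2=s$ for $s\le 1$;
\item $h_1'<0$ and $h_2'\ge0$ for $s>1$;
\item $h_1(2)=1/2$, and $h_2=C$ near $s=2$.
\end{itemize}
The result is a contact manifold $E(\psi)$ with boundary $\{s=0\}$. On the collar its Reeb field is
\begin{equation}\label{eq:reeb}
R=\frac{h_2'\,R_\beta-h_1'\,\partial_\theta}{h_1h_2'-h_1'h_2}.
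\end{equation}
Collapsing the $\theta$-circles in the boundary, with $\sqrt{s}\,e^{i\theta}$ as normal coordinate, gives the contact open book $\OB(V,\psi)$.

Given two monodromies $\psi_\pm$, we replace the coordinates $(s,\theta)$ on $E(\psi_-)$ by $(-s,-\theta)$ and glue along $\{s=0\}$. This defines the \emph{binding sum}
\[
Y(\psi_+,\psi_-)=E(\psi_+)\cup E(\psi_-).
\]
The two contact forms fit together to a contact form $\alpha$, with
\[
\alpha=\beta+s\,\rd\theta\quad\text{on the neck}\quad\calN=\Gamma\times[-1,1]\times\SSS^1 .
\]
The map $\theta\colon Y(\psi_+,\psi_-)\to\SSS^1$ is a fibration whose fiber, the double of $V$, is simply connected. Hence $\theta$ induces an isomorphism of fundamental groups, and so does the inclusion of either mapping torus. The open book $\OB(V,\psi)$ is simply connected.

We write $\tau_L$ for the right-handed Dehn twist along a parametrized Lagrangian sphere $L\subset V$, and we use two known facts about it.

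\begin{theorem}\label{thm:twists}\
\begin{enumerate}
\item \textup{(See \cite[Section 4]{vK}.)} $E(\psi\circ\tau_L)$ is obtained from $E(\psi)$ by contact surgery along a Legendrian copy of $L$ in the interior of $V_\psi$.
\item \textup{(\cite[Theorem 1.1]{CMP}.)} Suppose that $V$ is obtained from a Weinstein domain by attaching an $n$-handle along the Legendrian boundary of a Lagrangian disc, and that $L$ is the union of this disc and the core of the handle. Then the negative stabilization $\OB(V,\tau_L^{-1})$ is overtwisted.
\end{enumerate}
\end{theorem}

Weinstein homotopic domains have exact symplectomorphic completions \cite[Chapter 11]{CE}. As usual, we use this to transport Lagrangian spheres and monodromies, which does not change the open books.

\subsection{A Brieskorn page}
Fix distinct primes $p_0,\dots,p_n\ge 2n+2$ and put
\[
f(z)=z_0^{p_0}+\dots+z_n^{p_n}.
\]
From now on $V$ is the Milnor fiber of $f$. It is a Stein domain, homotopy equivalent to a wedge of $n$-spheres \cite{Mil}. Its contact boundary is the link $\Gamma=f^{-1}(0)\cap\SSS^{2n+1}$ with its complex tangencies $\xi_\Gamma$.

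\begin{lemma}\label{lem:page}
The link $\Gamma$ is a homology sphere. Moreover, there are Lagrangian spheres $L_1,\dots,L_m\subset V$, with Dehn twists $\tau_1,\dots,\tau_m$, such that:
\begin{enumerate}
\item the mapping torus of $\phi=\tau_1^{-1}\circ\dots\circ\tau_m^{-1}$ has the homology of a circle;
\item $\OB(V,\tau_1^{-1})$ is overtwisted.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the monodromy of the Milnor fibration acting on $H_n(V)$. By \cite[Theorem 9.1]{Mil}, its eigenvalues are the products $\zeta_0\cdots\zeta_n$, where $\zeta_j\neq1$ is a $p_j$-th root of unity. These are the primitive $d$-th roots of unity for $d=p_0\cdots p_n$, each occurring once. Since $d$ is not a prime power, the $d$-th cyclotomic polynomial takes the value $1$ at $1$. Thus $\det(\Id-A)=1$, and both $A-\Id$ and $A^{-1}-\Id$ are invertible over $\Z$. By the Wang sequence, a $V$-bundle over the circle with homological monodromy $A^{\pm1}$ has the homology of a circle. This applies to the exterior of $\Gamma$ in $\SSS^{2n+1}$, so $\Gamma$ is a homology sphere by Alexander duality.

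Let $g$ be a small holomorphic perturbation of $f$ whose critical points $q_1,\dots,q_m$ near $0$ are non-degenerate and have distinct values. Choose a distinguished system of vanishing paths, and follow the $i$-th path to a value $t$ very close to $g(q_i)$. This deforms $V$, through Stein domains, to $g^{-1}(t)\cap\{|z-q_i|\le1\}$. On that domain $|z-q_i|^2$ is strictly plurisubharmonic, and a small sublevel set is the Milnor fiber of a non-degenerate critical point, that is, a copy of $D^*\SSS^n$. Hence, up to Weinstein homotopy, $V$ is obtained from $D^*\SSS^n$ by attaching Weinstein handles. The zero section gives a Lagrangian sphere $L_i\subset V$ representing the $i$-th vanishing cycle. By Picard--Lefschetz theory \cite[Chapters 1 and 2]{AGV}, we have $A=(\tau_m\circ\dots\circ\tau_1)_*$ when the paths are numbered in the appropriate order. So $\phi_*=A^{-1}$, which proves (1).

For (2), take the handle decomposition just found for $i=1$. Write $D^*\SSS^n$ as a ball together with an $n$-handle $H$, so that $L_1$ is the union of a Lagrangian disc in the ball and the core of $H$. The belt sphere of $H$ has dimension $n-1$. The attaching spheres of the later handles have dimension at most $n-1$ and lie in contact manifolds of dimension $2n-1$. By general position they miss the belt sphere, and so they can be isotoped off $H$. We may therefore attach $H$ last, and Theorem~\ref{thm:twists}(2) applies.
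\end{proof}

We fix $\phi$ as in the lemma and set
\[
Y=Y(\phi,\phi).
\]

\begin{lemma}\label{lem:topology}
We have $\pi_1(Y)=\Z$ and $H_k(Y)=0$ for $2\le k\le 2n-1$. Any surgery along a circle generating $\pi_1(Y)$ produces a homotopy sphere.
\end{lemma}

\begin{proof}
The fundamental group was computed above. Both halves of $Y$ have the homology of a circle. Their intersection $\Gamma\times\SSS^1$ has homology only in degrees $0$, $1$, $2n-1$ and $2n$, and its first homology injects into that of each half. The Mayer--Vietoris sequence gives the claimed vanishing.

The trace $T$ of the surgery is homotopy equivalent to $Y$ with a $2$-cell attached along a generator of $\pi_1(Y)$. So $T$ is simply connected and $H_k(T)=0$ for $1\le k\le 2n-1$. It is also homotopy equivalent to the surgered manifold with a $2n$-cell attached. That manifold is therefore $(2n-2)$-connected. As $2n-2\ge n$, Poincar\'e duality shows that it is a homotopy sphere.
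\end{proof}

\subsection{Reeb dynamics}
We use the \emph{mean index} $\widehat\mu$ of a path in $Sp(2n)$ starting at the identity \cite{SZ}. It is continuous in the path and additive under direct sums. For a unitary path it is the total change of $\frac1\pi\arg\det_\CC$. For a non-degenerate path it is related to the Conley--Zehnder index by
\begin{equation}\label{eq:mean}
|\mu_{CZ}-\widehat\mu|\le n .
\end{equation}
A trivialization of $\det_\CC\xi$ assigns a mean index to every closed Reeb orbit, degenerate or not. For contractible orbits the result does not depend on the trivialization.

Now we choose $\beta$. The flow
\[
\varphi_t(z)=\big(e^{2\pi it/p_0}z_0,\dots,e^{2\pi it/p_n}z_n\big)
\]
preserves $\Gamma$ and $\xi_\Gamma$ and is positively transverse to $\xi_\Gamma$. It is therefore the Reeb flow of a contact form, which we take as $\beta$. The index computation for this flow is standard; cf.\ \cite{KvK}.

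\begin{lemma}\label{lem:dynamics}
The contact structure $\xi=\ker\alpha$ on $Y$ has $c_1(\xi)=0$, and every contractible closed Reeb orbit of $\alpha$ has mean index at most $-(2n+2)$.
\end{lemma}

\begin{proof}
We begin with $\Gamma$. The residue $\Omega=\rd z_0\wedge\dots\wedge\rd z_n/\rd f$ is a holomorphic volume form on $f^{-1}(0)\setminus\{0\}$, so $\iota_{R_\beta}\Omega$ trivializes $\det_\CC\xi_\Gamma$. The flow acts unitarily on $\xi_\Gamma$, and
\[
\varphi_t^*\Omega=e^{2\pi i\kappa t}\,\Omega,\qquad \kappa=\sum_{j=0}^n\frac1{p_j}-1\le-\frac12 .
\]
An orbit of period $T$ thus has mean index $2\kappa T\le -T$. Some coordinate $z_j$ is non-zero along the orbit, so $T$ is a positive multiple of $p_j$ and $T\ge2n+2$.

By Lemma~\ref{lem:topology} we have $H^2(Y)=0$, so $c_1(\xi)=0$. On the neck $\calN$ the Reeb field of $\alpha$ is $R_\beta$. The flow therefore preserves $\calN$ and each of the two components of its complement. By \eqref{eq:reeb} and the choice of the forms on the mapping tori, $\rd\theta(R)$ is positive on one component and negative on the other. Hence every contractible orbit lies in $\calN$, and has the form $\gamma\times\{(s,\theta)\}$ for a closed Reeb orbit $\gamma$ of $\beta$.

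On $\calN$ there is a symplectic splitting
\[
\xi=\xi_\Gamma\oplus\langle\partial_s,\ \partial_\theta-sR_\beta\rangle ,
\]
and the flow preserves both vector fields spanning the second summand. Since $H^1(\Gamma)=0$, a trivialization of $\det_\CC\xi$ over $Y$ restricts on $\Gamma\times\{(s,\theta)\}$, up to homotopy, to the one given by $\Omega$ and these two vector fields. So the orbit has the same mean index as $\gamma$.
\end{proof}

\section{Tightness via contact homology}\label{sec:tight}

The contact homology $\CH(N)$ of a closed contact manifold $(N^{2n+1},\xi)$ was constructed by Pardon \cite{Par}. It is the homology of a differential graded $\Q$-algebra, which is free as a unital supercommutative algebra on the good closed Reeb orbits of a non-degenerate contact form. The \emph{action} of a monomial is the sum of the periods of its factors. Following \cite{BGMZ}, we call $N$ \emph{algebraically tight} if $\CH(N)\ne0$, that is, if $1$ is not a boundary. We quote the following properties.

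\begin{theorem}\label{thm:CH}\
\begin{enumerate}
\item \textup{(\cite{Par}.)} We have $\CH(N_1\sqcup N_2)=\CH(N_1)\otimes\CH(N_2)$. A Liouville cobordism induces a unital chain map, which does not increase action, from the algebra of its convex end to that of its concave end.
\item \textup{(\cite{Par}.)} The constant term of $\partial\gamma$ is a virtual count of rigid holomorphic planes asymptotic to $\gamma$. If $c_1(\xi)=0$, it vanishes unless $\gamma$ is contractible and $\mu_{CZ}(\gamma)+n-3=0$.
\item \textup{(\cite{BvK,CMP}; see also \cite{Par}.)} Algebraically tight contact manifolds are tight.
\item \textup{(\cite[Corollary 3.15]{MZ}.)} Strongly fillable contact manifolds are algebraically tight.
\end{enumerate}
\end{theorem}

By (1), algebraic tightness is preserved by contact surgery, and the connected sum of two algebraically tight manifolds is algebraically tight. The next lemma is the usual degree argument, stated so that it applies to degenerate contact forms.

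\begin{lemma}\label{lem:criterion}
Let $(N^{2n+1},\xi=\ker\alpha)$ be closed with $c_1(\xi)=0$. If every contractible closed Reeb orbit of $\alpha$ has mean index less than $3-2n$, then $N$ is algebraically tight.
\end{lemma}

\begin{proof}
Suppose that $\CH(N)=0$. Fix a non-degenerate contact form $\alpha_0>\alpha$ for $\xi$, and write $1=\partial x$ in its algebra. Let $D$ bound the actions of the monomials in $x$. Choose non-degenerate contact forms $\alpha_k<\alpha_0$ for $\xi$ that converge to $\alpha$ in $C^\infty$. We apply Theorem~\ref{thm:CH}(1) to the part of the symplectization between $\alpha_k$ and $\alpha_0$. This gives $1=\partial x_k$ in the algebra of $\alpha_k$, where all monomials of $x_k$ have action at most $D$.

By the Leibniz rule, only the linear terms of $x_k$ contribute to the constant term of $\partial x_k$. Theorem~\ref{thm:CH}(2) then yields a contractible Reeb orbit $\gamma_k$ of $\alpha_k$ with period at most $D$ and $\mu_{CZ}(\gamma_k)=3-n$. By \eqref{eq:mean}, $\widehat\mu(\gamma_k)\ge3-2n$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a contractible closed Reeb orbit of $\alpha$. Its mean index is at least $3-2n$ by continuity, contrary to the hypothesis.
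\end{proof}

\section{Capping a half with trivial monodromy}\label{sec:cap}

A compact symplectic manifold $(X,\omega)$ with oriented boundary $N$ is a \emph{weak filling} of $(N^{2n+1},\ker\alpha)$ if
\[
\alpha\wedge(\omega|_{TN}+r\,\rd\alpha)^n>0\qquad\text{for all }r\ge0;
\]
see \cite{MNW}. The only filling obstruction we use is the most basic one.

\begin{theorem}[{\cite[Theorem 1]{SSZ}}]\label{thm:weak}
An overtwisted contact manifold has no weak filling.
\end{theorem}

For semipositive fillings, which include all fillings of $5$-manifolds, this was already known from \cite{MNW,BEM}.

The next proposition is a case of the blow-down of Giroux domains in \cite[Theorem 6.1]{MNW}. In our coordinates it has a direct proof by Lerman's symplectic cut \cite{Ler}.

\begin{proposition}\label{prop:cap}
Let $N$ be obtained from $Y(\psi,\Id)$ by contact surgeries and connected sums performed in the interior of the mapping torus $V_\psi$ of the first half. Let $N'$ be obtained from $\OB(V,\psi)$ by the same operations. If $N$ is strongly fillable, then $N'$ is weakly fillable.
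\end{proposition}

\begin{proof}
Let $U\subset N$ be the union of the second half $E(\Id)$ and the neck $\calN$. Choose a contact form $\alpha$ on $N$ that agrees on $U$ with the one from Section~\ref{sec:sums}. Rotation in $\theta$ is a free circle action on $U$ preserving $\alpha$. The function $H=\alpha(\partial_\theta)$ equals $s$ on $\calN$ and takes values in $[-C,-1]$ on $U\setminus\calN$.

Complete a strong filling of $N$ to a symplectic manifold $(\widehat W,\omega)$. After rescaling $\omega$, its end is $\big([0,\infty)_t\times N,\rd(e^t\alpha)\big)$. On $[0,\infty)\times U$ the circle action is Hamiltonian, with moment map $e^tH$. Fix $c>C$. The level set $\{e^tH=-c\}$ lies in the interior of $[0,\infty)\times U$ and is closed in $\widehat W$. We perform the symplectic cut along it: we discard $\{e^tH<-c\}$ and collapse the circle orbits in the level set. The result is a smooth symplectic manifold $(\widehat X,\omega)$. Over the interior of the neck, the cut has smooth coordinates given by $t$, the point of $\Gamma$, and $w=(e^ts+c)^{1/2}e^{i\theta}$. In these coordinates
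\[
\omega=\rd(e^t\beta)+\rd\big(|w|^2\rd\theta\big).
\]

Choose $T$ so large that $\epsilon=ce^{-T}<1$, and let $X=\widehat X\setminus\{t>T\}$. The hypersurface $\{t=T\}$ meets the collapsed locus only over the interior of the neck, so $X$ is a compact manifold with smooth boundary. This boundary is obtained from $N$ by deleting $\{H<-\epsilon\}\subset U$ and collapsing the circles in $\{s=-\epsilon\}$.

Pick a diffeomorphism $\sigma\colon[-\epsilon,1]\to[0,1]$ with $\sigma(s)=s+\epsilon$ near $-\epsilon$ and $\sigma(s)=s$ near $1$. Replacing $s$ by $\sigma(s)$ identifies $\partial X$ with $N'$ as oriented manifolds. The contact form of $N'$ becomes a form $\alpha'$ that equals $\beta+\sigma(s)\,\rd\theta$ on what is left of the neck, and $\alpha$ elsewhere. Put $\omega'=e^{-T}\omega|_{T\partial X}$. Outside the neck, and also near the collapsed locus, we have $\omega'=\rd\alpha'$. On $\{-\epsilon<s\le1\}$ we have $\omega'=\rd\beta+\rd s\wedge\rd\theta$, and hence, for all $r\geq0$,
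\[
\alpha'\wedge(\omega'+r\,\rd\alpha')^n
=n(1+r)^{n-1}(1+r\sigma')\ \beta\wedge(\rd\beta)^{n-1}\wedge\rd s\wedge\rd\theta>0 .
\]
So $X$ is a weak filling of $N'$.
\end{proof}

\begin{remark}
The form $\omega'-\rd\alpha'=(1-\sigma')\,\rd s\wedge\rd\theta$ represents $2\pi\epsilon$ times the Poincar\'e dual of the binding $\Gamma\subset N'$. In our application this class is non-zero, because a surgery kills the meridian of $\Gamma$. This is why weak fillings appear in a proof about strong ones.
\end{remark}

\section{Non-fillable contact structures}\label{sec:proofs}

\subsection{A tight non-fillable homotopy sphere}
We use Gromov's $h$-principle for subcritical isotropic embeddings \cite[Section 12.4]{EM} only for circles, where it says the following.
\begin{itemize}
\item[$(*)$] In a contact manifold of dimension at least $5$, every loop is homotopic to an embedded isotropic circle, and two homotopic embedded isotropic circles are related by an ambient contact isotopy.
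\end{itemize}
There are no formal obstructions here, because homotopic circles are smoothly isotopic and the pair $(\SSS^{2n},\SSS^{2n-1})$ of unit spheres in the tangent space and the contact hyperplane is $3$-connected. The conformal symplectic normal bundle of an isotropic circle $K\subset N$ is trivial, so contact surgery along $K$ is always possible. We write $N_K$ for the result. The framing is arbitrary, and is carried along by isotopies.

By $(*)$ there is an isotropic circle $K\subset Y$ generating $\pi_1(Y)$. We set $Z=Y_K$.

\begin{proposition}\label{prop:Z}
The contact manifold $Z$ is an algebraically tight homotopy sphere. For every closed contact manifold $M$ of dimension $2n+1$, the connected sum $Z\#M$ is not strongly fillable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:topology}, $Z$ is a homotopy sphere. Since $-(2n+2)<3-2n$, Lemmas~\ref{lem:dynamics} and~\ref{lem:criterion} show that $Y$ is algebraically tight, and hence so is $Z$. Suppose now that $Y_K\#M$ has a strong filling.

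\smallskip
\textbf{Step 1: cancelling the twists.} We have
\[
\phi\circ\tau_m\circ\dots\circ\tau_2=\tau_1^{-1}\qquad\text{and}\qquad\phi\circ\tau_m\circ\dots\circ\tau_1=\Id .
\]
By Theorem~\ref{thm:twists}(1), a sequence of contact surgeries along Legendrian spheres turns $Y$ into $Y'=Y(\tau_1^{-1},\Id)$. As $n+1<2n+1$, general position lets us assume that each of these spheres misses $K$ and the point at which the connected sum is taken. Then $K$ survives as an isotropic circle in $Y'$. Surgeries along disjoint spheres commute, so $Y'_K\#M$ is obtained from $Y_K\#M$ by contact surgeries. It is therefore strongly fillable.

\smallskip
\textbf{Step 2: capping.} The mapping torus of $\tau_1^{-1}$ carries the fundamental group of $Y'$. By $(*)$, a contact isotopy moves $K$ into its interior. We take the connected sum there as well. By Proposition~\ref{prop:cap}, the contact manifold
\[
N'=\OB(V,\tau_1^{-1})_K\,\#\,M
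\]
is weakly fillable.

\smallskip
\textbf{Step 3: the overtwisted disc.} By Lemma~\ref{lem:page}(2), $\OB(V,\tau_1^{-1})$ contains an overtwisted disc. This open book is simply connected, so by $(*)$ a contact isotopy moves $K$ into a ball disjoint from the disc. The connected sum can also be taken away from the disc. Hence $N'$ is overtwisted, which contradicts Theorem~\ref{thm:weak}.
\end{proof}

\subsection{Standard spheres and arbitrary manifolds}
It remains to correct the smooth structure and the almost contact class of $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The group of oriented homotopy $(2n+1)$-spheres is finite \cite{KM}. So for some $k\ge1$ the $k$-fold connected sum $\#^kZ$ is diffeomorphic to $\SSS^{2n+1}$.

The almost contact classes on the oriented sphere $\SSS^{2n+1}$ form the group $\pi_{2n+1}\big(SO(2n+2)/U(n+1)\big)$, in which the standard class is zero and connected sum is addition; see \cite{DG}. Passing to the induced stable complex structure is a homomorphism to $\pi_{2n+1}(SO/U)$, a group of order at most two by Bott periodicity. If $a$ is the class of $\#^kZ$, then $-2a$ therefore induces the same stable complex structure as the standard class. By \cite[Theorem 1.2]{BCS}, whether an almost contact class in dimension at least five contains a Stein fillable contact structure depends only on the induced stable complex structure. Hence $-2a$ contains a Stein fillable contact structure $\zeta$. We define
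\[
(\SSS^{2n+1},\xi_{ex})=\big(\#^{2k}Z\big)\,\#\,(\SSS^{2n+1},\zeta).
\]

This sphere is homotopically standard by construction. All its summands are algebraically tight, by Proposition~\ref{prop:Z} and Theorem~\ref{thm:CH}(4), so it is algebraically tight too. Its connected sum with any closed contact manifold has the form $Z\#M'$, and so is not strongly fillable by Proposition~\ref{prop:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\xi$ is not strongly fillable, then $\xi$ itself is the required structure. Otherwise $(M,\xi)$ is algebraically tight by Theorem~\ref{thm:CH}(4). Then $(M,\xi)\#(\SSS^{2n+1},\xi_{ex})$ is algebraically tight, and hence tight. Since $\xi_{ex}$ is homotopically standard, this connected sum is a contact structure on $M$ in the almost contact class of $\xi$. By Theorem~\ref{thm:sphere} it has no strong filling.
\end{proof}

\end{document}
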